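\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Classification of Galkin Quandles\\
by Pointed Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A Galkin quandle $G(A,c)$ is a quandle on $\Z_3\times A$ built from an abelian
group $A$ and an element $c\in A$. Clark, Elhamdadi, Hou, Saito and Yeatman
proved that two finite Galkin quandles are isomorphic exactly when their
pointed groups $(A,c)$ are. We give a one-page proof. Unless $3A=0$, the
trefoil relation $(p*q)*p=q$ detects the three sets $\{x\}\times A$, and the
group isomorphism can be read off from one of them. The proof uses no
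structure theory of finite abelian groups, and it covers infinite groups as
well.
\end{abstract}

\section{Introduction}\label{introsec}

Quandles entered knot theory through the work of Joyce~\cite{Joyce} and
Matveev~\cite{Mat}, and finite quandles give knot invariants by counting
colorings. In the setting of quasigroups, Galkin~\cite{Galkin} described a
family of quandles on $\Z_3\times\Z_p$. Clark, Elhamdadi, Hou, Saito and
Yeatman~\cite{CEHSY} extended it to a family $G(A,c)$ indexed by pointed
abelian groups. Their main theorem \cite[Theorem~4.8]{CEHSY} says that, for
finite groups, $G(A,c)\cong G(A',c')$ if and only if $(A,c)\cong(A',c')$.
Clark and Hou~\cite{CH} used it to count finite Galkin quandles.
Bonatto~\cite{Bon} later classified the non-simple connected quandles whose
order is a product of two distinct primes, which include $G(\Z_p,c)$ for
primes $p\ne3$. The only earlier proof of the general theorem that we know of
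is the original one.

The difficulty in that proof is that a quandle isomorphism is allowed to mix
the three fibers $\{x\}\times A$. Its two coordinates are analyzed through
functional equations, in two cases, and this produces a group isomorphism
$3A\to3A'$. To pass from there to a pointed isomorphism $A\to A'$, the proof
uses the structure of finite abelian groups and two lemmas on block matrices
representing automorphisms of $p$-groups \cite[Lemmas~4.9 and~4.10]{CEHSY}.

In this paper we show that the fibers are never mixed when $3A\ne0$. This
follows in a few lines from computing $(p*q)*p$. The restriction of the
quandle isomorphism to one fiber is then, up to a translation and a sign,
already the required isomorphism $A\to A'$, so nothing has to be extended.
When $3A=0$ the groups are vector spaces and a dimension count suffices.
Finiteness is not needed in either case. Section~\ref{prelimsec} fixes
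terminology, Section~\ref{defsec} recalls the construction, and
Section~\ref{isomsec} contains the whole proof.

\section{Preliminaries}\label{prelimsec}

A {\it quandle} is a non-empty set $X$ with an operation $*$ such that
$p*p=p$, each map $p\mapsto p*q$ is bijective, and $(p*q)*r=(p*r)*(q*r)$ for
all $p,q,r\in X$. An {\it isomorphism} of quandles is a bijection that
preserves $*$. We say that a pair $(p,q)$ satisfies the {\it trefoil relation}
if
\begin{equation}\label{tref}
(p*q)*p=q.
\end{equation}
This relation occurs in colorings of the trefoil knot, and in the definition
of braided racks~\cite{HLV}. A pair satisfies it if and only if its image
under an isomorphism does.

A {\it pointed abelian group} $(A,c)$ is an abelian group $A$ with a chosen
element $c$. An isomorphism $(A,c)\to(A',c')$ is a group isomorphism
$h:A\to A'$ with $h(c)=c'$.

\section{Definition and notation for Galkin quandles}\label{defsec}

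\begin{definition}{\rm (\cite{CEHSY,Galkin})
Let $A$ be an abelian group and $\tau:\Z_3\to A$ a function with $\tau(0)=0$.
The {\it Galkin quandle} $G(A,\tau)$ is the set $\Z_3\times A$ with the
operation
\begin{equation}\label{op}
(x,a)*(y,b)=
\begin{cases}
(x,\ 2b-a) & \text{if } x=y,\\
(2y-x,\ -a-b+\tau(x-y)) & \text{if } x\ne y.
\end{cases}
\end{equation}
We call the three sets $\{x\}\times A$ its {\it fibers}.
}\end{definition}

For $x\neq y$, the element $2y-x$ is the third element of $\Z_3$. The quandle
axioms are verified in \cite[Proposition~3.1]{CEHSY}, but our arguments use
only formula~\eqref{op}.

\bigskip

\noindent
{\bf Notation.}
Given $G(A,\tau)$ and $G(A',\tau')$, we always write
\[
c=\tau(2)-\tau(1),\qquad c'=\tau'(2)-\tau'(1).
\]
We call $\tau$ {\it normalized} if $\tau(1)=0$. In that case $\tau$ is
determined by $c$, and $G(A,\tau)$ is written $G(A,c)$.

\section{Isomorphism classes}\label{isomsec}

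We begin with the easy direction, which combines
\cite[Lemmas~3.5 and~4.1]{CEHSY}.

\begin{lemma}\label{easylem}
If $(A,c)\cong(A',c')$, then $G(A,\tau)\cong G(A',\tau')$.
\end{lemma}
{\it Proof.\/}
Let $h:A\to A'$ be an isomorphism with $h(c)=c'$. Then
$\tau'(1)-h\tau(1)=\tau'(2)-h\tau(2)$. Call this element $s_0$, put
$s_1=s_2=0$, and consider the bijection $\phi(x,a)=(x,h(a)+s_x)$. It
preserves products within a fiber, since
$2(h(b)+s_x)-(h(a)+s_x)=h(2b-a)+s_x$. For $x\ne y$, the equation
$\phi((x,a)*(y,b))=\phi(x,a)*\phi(y,b)$ reduces to
$s_0+s_1+s_2=\tau'(x-y)-h\tau(x-y)$, which holds.
$\Box$

\begin{theorem}\label{mainthm}
Let $A$ and $A'$ be abelian groups, finite or infinite. Then
$G(A,\tau)\cong G(A',\tau')$ if and only if some group isomorphism
$h:A\to A'$ satisfies $h(c)=c'$. For normalized $\tau$ and $\tau'$, this
condition reads $h\tau=\tau'$.
\end{theorem}

The remaining direction rests on one computation.

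\begin{lemma}\label{treflem}
Elements $p=(x,a)$ and $q=(y,b)$ of $G(A,\tau)$ violate the trefoil
relation~\eqref{tref} if and only if $x=y$ and $3a\ne3b$.
\end{lemma}
{\it Proof.\/}
If $x=y$, then $(p*q)*p=(x,3a-2b)$, which equals $q$ exactly when $3a=3b$.
If $x\ne y$, put $z=2y-x$. Then $z-x=x-y$ in $\Z_3$, so
\[
(p*q)*p=(z,\,-a-b+\tau(x-y))*(x,a)=(y,\,b-\tau(x-y)+\tau(z-x))=q.
\quad\Box
\]

\bigskip

\noindent
{\it Proof of Theorem~\ref{mainthm}.\/}
In view of Lemma~\ref{easylem}, we take an isomorphism
$\phi:G(A,\tau)\to G(A',\tau')$ and show that $(A,c)\cong(A',c')$.

\medskip

{\bf Case 1.} Suppose that $3A=0$.

\medskip

\noindent
By Lemma~\ref{treflem}, this says that every pair satisfies~\eqref{tref}, so
$3A'=0$ too. Thus $A$ and $A'$ are vector spaces over $\Z_3$ of the same
cardinality, and hence of the same dimension. (For an infinite space over
$\Z_3$, dimension and cardinality agree.) Since $2b-a=-a-b$, the
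operation~\eqref{op} is commutative exactly when $c=0$, and likewise for
$c'$. So $c$ and $c'$ are both zero or both non-zero. Either way, some linear
isomorphism $A\to A'$ takes $c$ to $c'$.

\medskip

{\bf Case 2.} Suppose that $3A\ne0$.

\medskip

$1^\circ$ {\it The map $\phi$ takes fibers to fibers.}

\medskip

\noindent
If $3a\ne3b$, then by Lemma~\ref{treflem} the elements $(x,a)$ and $(x,b)$
violate~\eqref{tref}. So do their images, which by the same lemma lie in one
fiber. If $3a=3b$, choose $d\in A$ with $3d\ne3a$. By what was just shown,
both images lie in the fiber of $\phi(x,d)$. Hence we may write
\[
\phi(x,a)=(\sigma(x),f_x(a)).
\]
As $\phi$ is bijective, $\sigma$ is a permutation of $\Z_3$ and each
$f_x:A\to A'$ is a bijection.

\medskip

$2^\circ$ {\it The bijection $h(a)=f_1(a)-f_1(0)$ is additive.}

\medskip

\noindent
By~\eqref{op} we have $(1,a)*(0,b)=(1,0)*(0,a+b)$. Apply $\phi$ and compare
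second coordinates. Since $\sigma(1)\ne\sigma(0)$, we get
$f_1(a)+f_0(b)=f_1(0)+f_0(a+b)$, that is,
\[
h(a)=f_0(a+b)-f_0(b)\qquad\text{for all } a,b\in A.
\]
Therefore
$h(a)+h(b)=\bigl(f_0(a+b)-f_0(b)\bigr)+\bigl(f_0(b)-f_0(0)\bigr)=h(a+b)$.

\medskip

$3^\circ$ {\it We have $h(c)=\pm c'$.}

\medskip

\noindent
By~\eqref{op} we have $(1,0)*(0,0)=(2,\tau(1))=(0,0)*(1,c)$. Apply $\phi$ and
put $e=\sigma(1)-\sigma(0)\in\{1,2\}$. The second coordinates give
\[
-f_1(0)-f_0(0)+\tau'(e)=-f_0(0)-f_1(c)+\tau'(-e),
\]
so $h(c)=\tau'(-e)-\tau'(e)=\pm c'$. Thus $h$ or $-h$ is an isomorphism
$(A,c)\to(A',c')$.
$\Box$

\begin{remark}{\rm
Theorem~4.8 of \cite{CEHSY} is worded with the condition $h\tau=\tau'$, and
is proved there for the quandles $G(A,c)$, that is, for normalized $\tau$ and
$\tau'$. It is quoted in the latter form in~\cite{CH}. The wording does need
the normalization: for $A=A'=\Z_2$, $\tau(1)=\tau(2)=1$ and $\tau'=0$, the
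quandles are isomorphic by Lemma~\ref{easylem}, yet no isomorphism $h$
satisfies $h\tau=\tau'$. The condition $h(c)=c'$ of Theorem~\ref{mainthm} is
valid for all $\tau$ and $\tau'$.
}\end{remark}

\begin{remark}{\rm
Step $1^\circ$ can fail when $3A=0$, which is why Case~1 is treated
separately. In $G(\Z_3,0)$ we have $(x,a)*(y,b)=(-x-y,-a-b)$, so exchanging
the two coordinates is an automorphism that mixes the fibers.
}\end{remark}

\begin{remark}{\rm
Several ingredients have precedents in~\cite{CEHSY}. The last remark of
Section~6 there observes that any two elements from different fibers color
the trefoil, which is the case $x\ne y$ of Lemma~\ref{treflem}. The equation
$3a=3b$ arises there in the search for three-element subquandles
(Lemma~5.5). Neither fact is applied there to the classification. For finite
groups, Case~1 is essentially their Corollary~4.3. Step $2^\circ$ is the
classical solution of Pexider's functional equation, and computations like
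$2^\circ$ and $3^\circ$ are made on a subgroup of $A$ in Case~2 of their
proof. The new step is $1^\circ$, which makes these computations valid on all
of $A$.
}\end{remark}

\end{document}
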